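\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Smallest difference sets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $r$-element subset of a finite abelian group $G$. Lee, following Bajnok and Matzke, conjectured a formula for the least possible size of $A-A$, and proved it for cyclic groups and for elementary abelian groups. We prove the conjecture, for every $r$, in all groups whose exponent exceeds an absolute constant. For the finitely many exponents that remain we show that a counterexample must satisfy $|A-A| \geq (2+c)|A|$, and we reduce the problem to groups of odd order.
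\end{abstract}

\maketitle

\section{Introduction and statement of results.}

Let $G$ be an abelian group of order $n$ and exponent $e$, and let $A$ range over the subsets of $G$ of a given size $r \geq 1$. Two basic extremal questions arise.

\begin{question}\label{Q1} How small can $A+A$ be? \end{question}
\begin{question}\label{Q2} How small can $A-A$ be? \end{question}

In both cases the natural candidate is a subset of a progression of $\lceil r/d\rceil$ cosets of a subgroup of order $d$. This suggests the notation
\[ \phi_d(r) \;=\; d\,(2\lceil r/d\rceil -1). \]
Question \ref{Q1} was settled by Eliahou, Kervaire and Plagne \cite{EKP,EK}. The answer is $\min_{d\mid n}\phi_d(r)$, whatever the structure of $G$. Question \ref{Q2} is more delicate: four elements of $C_3^2$ can have only seven sums, but they always have nine differences. Write $\rho(G,r)$ for the minimum in Question \ref{Q2}. The progression has to fit inside a cyclic subgroup of the quotient, and this restricts $d$.

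\begin{definition} A divisor $d$ of $n$ is \emph{admissible} for $(G,r)$ if $\gcd(de,n)\geq r$. We write $\nu(G,r)$ for the minimum of $\phi_d(r)$ over all admissible $d$.
\end{definition}

Equivalently $d=d_1d_2$ with $d_1\mid n/e$, $d_2 \mid e$ and $d_1e\geq r$, as one sees by taking $d_1=\gcd(d,n/e)$. Adapting work of Bajnok and Matzke \cite{BM} on signed sumsets, Lee \cite[Theorem 3]{Lee} showed that $\rho(G,r)\leq\nu(G,r)$, and he conjectured that this is sharp.

\begin{conjecture}[Lee]\label{conj} We have $\rho(G,r)=\nu(G,r)$ for $1\leq r\leq n$.\end{conjecture}

\begin{proposition}[\cite{Lee}, Theorems 4 and 5]\label{leethm} Conjecture \ref{conj} holds if $G$ is cyclic or elementary abelian. In the group $C_p^N$, for $p^t<r\leq p^{t+1}$, it reads $\rho(G,r)=p^t\min(2\lceil r/p^t\rceil-1,p)$.
\end{proposition}

As far as we know there has been no progress since. One indication of the difficulty is that the conjecture contains the hardest case of the theorem of Green and Ruzsa \cite{GR} on sum-free sets, whose proof involves linear programming by computer. Indeed, suppose that all prime factors of $n$ are $1 \pmod 3$ and that $r>(n-n/e)/3$. Any admissible $d$ is then a multiple of $n/e$, so $r$ exceeds $(n-d)/3$, which is a multiple of $d$. Hence $r+\phi_d(r)>n$. The conjecture therefore forces $A$ to meet $A-A$.

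Our main result proves the conjecture for all but finitely many values of the exponent, with no restriction on the rank of $G$ or on $r$.

\begin{theorem}\label{main1} There is an absolute constant $e_0$ such that Conjecture \ref{conj} holds for every finite abelian group of exponent at least $e_0$.
\end{theorem}

It will be deduced from an inequality valid in all groups. Write $G_A$ for the subgroup generated by $A-A$.

\begin{theorem}\label{main2} There is an absolute constant $c>0$ such that every non-empty subset $A$ of a finite abelian group $G$ satisfies
\[ |A-A| \;\geq\; \min\big(\nu(G,|A|),\; 2|A|+c|G_A|\big). \]
\end{theorem}

We do not prove Conjecture \ref{conj} in full. The constant $e_0$ is effective but very large, and for smaller exponents we have only Theorem \ref{main2} and the following reduction.

\begin{theorem}\label{main3} If Conjecture \ref{conj} holds for all subquotients of the odd part of $G$, then it holds for $G$. In particular it holds whenever the odd part of $G$ is cyclic or elementary abelian.
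\end{theorem}

\section{An outline of the paper.}

Our strategy is the one that Green and Ruzsa \cite[\S 7]{GR} used for sum-free sets. One selects a \emph{special direction}, a character at which the Fourier transform is large, and cuts the set along cosets of its kernel. Kneser's theorem then gives inequalities between the sizes of the pieces, and these yield an exact bound. Here the special direction supplies only crude information, and we pass from its kernel to a suitable subgroup before doing the exact count.

In \S\ref{sec3} we reduce to sets that generate $G$ and have an aperiodic difference set. Theorem \ref{main3} is proved in \S\ref{sec4}, and \S\ref{sec5} disposes of sets with $|A-A|\leq 2|A|$. Sparse sets are treated in \S\ref{sec6}, where the special direction puts an ordering on the pieces. Dense sets occupy \S\ref{sec7} and \S\ref{sec8}. There we find many translations that almost preserve $A$, and use the special direction to extract from them a subgroup $H$ with $G/H$ cyclic and $|A+H|<2|A|$. A parity argument in $G/H$ then gives the conjectured bound. The parts are assembled in \S\ref{sec9}.

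Several other ideas are borrowed. Level sets of fibres appear in Lee's proof of Proposition \ref{leethm}. The rectification in \S\ref{sec6} follows \cite{GRrect}, and the subsequent analysis of fibres is in the spirit of Deshouillers and Freiman \cite{DF}. The use of $|(A+x)\setminus A|$ as a norm is taken from Tao's inverse Kneser theorem \cite{Tao}. That theorem and its extension by Griesmer \cite{Gri} describe dense sets with small sumset approximately; we do not use either result.

We end this section with some notation. When a set $A$ is under discussion we put
\[ r=|A|,\qquad S=A-A,\qquad T=G\setminus S,\qquad s=|S|-2r. \]
We call $A$ \emph{deficient} if $|S|<\nu(G,r)$. A set $X$ \emph{spans} $G$ if $X-X$ generates $G$. Its \emph{stabiliser} is $\{h: X+h=X\}$, and $X$ is \emph{aperiodic} if this is trivial. Given $H\leq G$ we write $\bar A$ for the image of $A$ in $G/H$, and $A_x$ for the part of $A$ in the coset $x$. We often use the fact that if $X,Y$ lie in cosets of $H$ and $|X|+|Y|>|H|$, then $X-Y$ is a whole coset.

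For a character $\gamma$ put $\widehat X(\gamma)=\sum_{x\in X}\gamma(x)$. If $\gamma$ has order $q$, let $\psi(x)$ be the integer in $(-q/2,q/2]$ with $\gamma(x)=\exp(2\pi i\psi(x)/q)$. Then
\begin{equation}\label{psi} |\psi(x)|\;\leq\; q\,|\gamma(x)-1|/4. \end{equation}

\section{Reduced sets.}\label{sec3}

\begin{proposition}[Kneser \cite{Kn,TV}] Let $X,Y\subseteq G$ be non-empty and let $H$ be the stabiliser of $X+Y$. Then $|X+Y|\geq|X+H|+|Y+H|-|H|$.
\end{proposition}

If $Y$ spans $G$ and $H\neq G$ then $|Y+H|\geq 2|H|$. This gives Olson's inequality \cite{Ol}
\begin{equation}\label{olson} |X+Y|\;\geq\;\min(n,\,|X|+|Y|/2) \qquad\text{whenever $Y$ spans $G$.}\end{equation}

Say that $A$ is \emph{reduced} if it spans $G$ and $S$ is aperiodic. Any non-empty $A$ can be made so. Translate it into $G_A$, let $H$ be the stabiliser of $S$, and take the image $\bar A$ in $K=G_A/H$. We call $\bar A$ the \emph{reduction} of $A$. It satisfies
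\begin{equation}\label{red} |S|=|H|\,|\bar A-\bar A|,\qquad r\leq|H|\,|\bar A|. \end{equation}

\begin{lemma}\label{reduce} The reduction of a deficient set is deficient. \end{lemma}
\begin{proof} Let $d$ be admissible for $(K,|\bar A|)$. The exponent $e'$ of $K$ divides $e$, and $|H||K|$ divides $n$, so $\gcd(|H|de,n)\geq|H|\gcd(de',|K|)\geq r$. Thus $|H|d$ is admissible for $(G,r)$. Hence $|S|<\phi_{|H|d}(r)\leq|H|\phi_d(|\bar A|)$, and \eqref{red} completes the proof.
\end{proof}

Let $A$ be deficient. Since $\phi_d(r)\leq 2r+d-2$, we have
\begin{equation}\label{dlarge} d\;\geq\; s+3\qquad\text{for every admissible $d$.}\end{equation}
A divisor $d\geq r$ of $n$ is admissible and has $\phi_d(r)=d$, so
\begin{equation}\label{gap} \text{no divisor of $n$ lies in } [r,|S|]. \end{equation}
In particular $S\neq G$, and so $r\leq n/2$. If $A$ is also reduced then $|S|\geq 2r-1$ by Kneser's theorem, and \eqref{gap} applies to the interval $[r,2r)$.

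The next lemma says that a reduced set is never very close to being periodic.

\begin{lemma}\label{holes} Let $A$ be reduced and let $H$ be a non-zero proper subgroup of $G$.
\begin{enumerate}
\item[(i)] There are distinct $x,y\in\bar A$ with $|A_x|+|A_y|\leq|H|$. Hence $|A+H|\geq r+|H|$.
\item[(ii)] Either $S+H=G$ or $|S+H|\geq 2r+|H|$.
\end{enumerate}
\end{lemma}
\begin{proof} (i) As $A$ spans, $|\bar A|\geq2$. If there were no such pair then $A_x-A_y$ would be a whole coset whenever $x\neq y$. The largest fibre would also have more than $|H|/2$ elements, giving $H\subseteq S$. So $S$ would be periodic.

(ii) Let $H'\supseteq H$ be the stabiliser of $S+H=(A+H)-A$. If $H'\neq G$ then Kneser's theorem and (i) give $|S+H|\geq 2|A+H'|-|H'|\geq 2r+|H'|$.
\end{proof}

\begin{lemma}\label{cover} Let $A$ be reduced and let $A=A'\cup A''$ be a partition into non-empty sets. Then $|A'-A''|\geq r-1$, and equality implies that $A'-A''$ is aperiodic.
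\end{lemma}
\begin{proof} The stabiliser $H$ of $A'-A''$ is proper, because $S\neq G$. Kneser's theorem gives $|A'-A''|\geq|A+H|-|H|$. This is $r-1$ if $H=0$, and at least $r$ otherwise.
\end{proof}

\section{Groups of even order.}\label{sec4}

Let $n$ be even and let $A$ be reduced. Fix a subgroup $G'$ of index two. It splits $A$ into non-empty parts $A_0,A_1$, and after a translation we may suppose that $A_0\subseteq G'$ and $|A_0|\geq r/2$. By Lemma \ref{cover},
\begin{equation}\label{split} |S|\;\geq\;|A_0-A_0|+|A_1-A_0|\;\geq\;|A_0-A_0|+r-1. \end{equation}

\begin{proposition}\label{even} If $A$ is deficient in $G$ then $A_0$ is deficient in $G'$. \end{proposition}
\begin{proof} Suppose that $|A_0-A_0|\geq\phi_d(|A_0|)$, where $d$ is admissible for $(G',|A_0|)$. Let $e'$ be the exponent of $G'$ and put $g=\gcd(de',n/2)$, so that $g\geq r/2$. As $2g$ divides $n$, \eqref{gap} shows that in fact $g\geq r$. Hence both $d$ and $2d$ are admissible for $(G,r)$.

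Choose the integer $j$ with $2jd<r\leq(2j+2)d$. Then $|A_0-A_0|\geq(2j+1)d$. If $r\leq(2j+1)d$ then \eqref{split} gives $|S|\geq(4j+1)d=\phi_d(r)$. Otherwise it gives $|S|\geq(4j+2)d=\phi_{2d}(r)$. In neither case is $A$ deficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}] Suppose that $G$ has a deficient subset. Applying Lemma \ref{reduce} and Proposition \ref{even} alternately, we reach a deficient subset of a subquotient of odd order. The second assertion follows from Proposition \ref{leethm}.
\end{proof}

\section{A consequence of Kemperman's theorem.}\label{sec5}

We need the following part of Kemperman's structure theorem \cite{Kem} (see also \cite{Lev}).

\begin{proposition}[Kemperman] Let $X,Y$ be non-empty subsets of $G\neq0$ such that $X+Y$ is aperiodic and has size $|X|+|Y|-1$. Then there are a subgroup $H\neq0$ and non-empty sets $X_0\subseteq X$, $Y_0\subseteq Y$, each inside a coset of $H$, such that $X\setminus X_0$ and $Y\setminus Y_0$ are (possibly empty) unions of cosets of $H$, and one of the following holds:
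\begin{enumerate}
\item[(a)] $X_0$ or $Y_0$ is a singleton;
\item[(b)] $X_0$ and $Y_0$ are arithmetic progressions;
\item[(c)] $X_0$ and $Y_0$ lie in cosets of a subgroup $H_0$ with $|X_0|+|Y_0|\in\{|H_0|,|H_0|+1\}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{spos} Every deficient set has $s\geq1$. \end{proposition}
\begin{proof} We use induction on $n$. By Lemma \ref{reduce} and \eqref{red} we may assume that $A$ is reduced, so that $s\geq-1$.

Suppose that $s=-1$, and apply Kemperman's theorem to $X=A$, $Y=-A$. Then $|A+H|<r+|H|$, so $H=G$ by Lemma \ref{holes}(i). Thus $X_0=A$ and $Y_0=-A$. In cases (a) and (b) we have $r\leq e$, so $d=1$ is admissible, contrary to \eqref{dlarge}. In case (c) either $r$ or $2r-1$ divides $n$, contrary to \eqref{gap}.

Suppose that $s=0$. The set $S$ is symmetric, contains $0$ and has even size, so $n$ is even. By Proposition \ref{even} and induction, $|A_0-A_0|\geq2|A_0|+1\geq r+1$. There is therefore equality throughout \eqref{split}:
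\[ |A_0|=|A_1|=r/2,\qquad |A_0-A_0|=r+1,\qquad |A_1-A_0|=r-1, \]
and $S=(A_0-A_0)\cup(A_1-A_0)$. By Lemma \ref{cover} we may apply Kemperman's theorem to $X=A_1$, $Y=-A_0$.

If $r/2\leq|H|$ then $X=X_0$ and $Y=Y_0$, and each of (a), (b), (c) gives $|A_0-A_0|\leq r$. So $r/2>|H|$, and $A_0$ contains a coset of $H$. It follows that $A_0-A_0$ is a union of cosets of $H$, while $A_1-A_0$ meets at most one coset that it does not contain. Hence $|S+H|<|S|+|H|=2r+|H|$. By Lemma \ref{holes}(ii), $S+H=G$, and so $|S|>n-|H|\geq n/2\geq r$. This contradicts \eqref{gap}.
\end{proof}

\section{Sparse sets.}\label{sec6}

\begin{lemma}\label{rect} There is an absolute constant $c_0\in(0,1)$ with the following property. If $|S|\leq3r$ and $r\leq c_0n$, then some character $\gamma\neq1$ satisfies $|\gamma(x)-1|\leq1/50$ for all $x\in S$.
\end{lemma}
\begin{proof} The Pl\"unnecke--Ruzsa inequality gives $|3A-2A|\leq3^5r$. Ruzsa's covering lemma then gives $S+S\subseteq F+S$ with $|F|\leq243$ (see \cite{TV} for both). Hence the $k$-fold sumset satisfies $|kS|\leq k^{243}|S|$. By Cauchy--Schwarz,
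\[ n^{-1}\sum_\gamma|\widehat S(\gamma)|^{2k}\;\geq\;|S|^{2k}/|kS|\;\geq\;k^{-243}|S|^{2k-1}. \]
With $c_0=k^{-243}/6$ the trivial character contributes at most half of the right-hand side. By Parseval's identity some $\gamma\neq1$ then has $|\widehat S(\gamma)|^{2k-2}\geq\frac12k^{-243}|S|^{2k-2}$. Fix $k$ so large that this implies $|\widehat S(\gamma)|\geq(1-10^{-6})|S|$.

Let $\omega=\widehat S(\gamma)/|\widehat S(\gamma)|$. Then $\sum_{x\in S}|\gamma(x)-\omega|^2\leq2\cdot10^{-6}|S|$, so fewer than $r/2$ elements of $S$ have $|\gamma(x)-\omega|>1/100$. Given $a,a'\in A$ we can therefore find $b\in A$ such that neither $a-b$ nor $a'-b$ is one of these. It follows that $|\gamma(a-a')-1|\leq1/50$.
\end{proof}

\begin{proposition}\label{sparse} Every reduced deficient set has $r>c_0n$. \end{proposition}
\begin{proof} Suppose that $r\leq c_0n$, and translate $A$ so that $0\in A$. Let $d$ be the least divisor of $n/e$ with $de\geq r$. It is admissible, so $d\geq s+3>1$. By minimality,
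\begin{equation}\label{dsmall} de<pr\qquad\text{for every prime } p\mid d. \end{equation}
As $p\leq e$ this gives $d<r$, so $|S|\leq3r$ and Lemma \ref{rect} applies.

Let $q$ be the order of $\gamma$ and let $Q$ be its kernel. By \eqref{psi} we have $|\psi|\leq q/200$ on $S$. Since $A$ spans, $\psi$ is not constant on $A$, and so $e\geq q\geq200$. Also $\psi(a-a')=\psi(a)-\psi(a')$ for $a,a'\in A$. For an integer $j$ let $A_j$ and $S_j$ be the parts of $A$ and $S$ on which $\psi=j$. Put $I=\psi(A)$ and $k=|I|$. Let $B$ be the largest of the $A_j$ and put $m=|B|$, so that $km\geq r$.

Apply Lemma \ref{cover} with $A'=A_{\max I}$. The function $\psi$ is positive on $A'-A''$, negative on $A''-A'$ and zero on $B-B$. Hence
\begin{equation}\label{three} |S|\;\geq\;2r-2+|B-B|. \end{equation}
Let $H\leq Q$ be generated by $B-B$. The number $|H|q$ divides both $n$ and $|H|e$, and it is at least $mk\geq r$. Thus $|H|$ is admissible. If $m>|H|/2$ then $B-B=H$, and \eqref{three} contradicts \eqref{dlarge}. So $m\leq|H|/2$. Applying \eqref{olson} in a coset of $H$ to each piece of $A_j$, we get
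\begin{equation}\label{gain} |A_j-B|\;\geq\;|A_j|+m/2\qquad(j\in I). \end{equation}
In particular \eqref{three} gives $s\geq3m/2-2$.

We now derive a second estimate. For $1\leq u\leq m$ let $I_u=\{j:|A_j|\geq u\}$. We have $|S_t|\geq u$ for each of the integers $t\in I_u-I$, and there are at least $|I_u|+k-1$ of these. Summing over $u$,
\[ \sum_t\min(|S_t|,m)\;\geq\; r+m(k-1). \]
The sets $A_j-B$ lie in different $S_t$, so by \eqref{gain}
\[ \sum_t\max(|S_t|-m,0)\;\geq\;\sum_{j\in I}(|A_j-B|-m)\;\geq\; r-km/2. \]
Adding, we obtain $s\geq(k/2-1)m$. We use the first estimate if $k\leq5$ and the second if $k>5$. In either case $s\geq0.3r-2$, and so $d>0.3r$.

By \eqref{dsmall}, every prime $p\mid d$ now exceeds $0.3e$. As $e\geq200$, this means that $d$ is a power of a prime $p>60$ and that $e\in\{p,2p,3p\}$. Theorem \ref{main3} rules out $e=p$ and $e=2p$. So $e=3p$, and $3d<r<4d$. If $9$ divided $n$ then $3d/p$ would contradict the minimality of $d$. Hence $G$ has an elementary abelian $p$-subgroup $V$ of index three.

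Let $X$ and $Y$ be the largest and second largest intersections of $A$ with cosets of $V$. Both are non-empty, $|X|>d$ and $|X|+|Y|>2d$. Proposition \ref{leethm} gives $|X-X|\geq3d$. The stabiliser of $X-Y$ has order $h$, a power of $p$. If $h>d$ then $|X-Y|\geq pd$. Otherwise $h$ divides $d$, and by Kneser's theorem $|X-Y|$ is a multiple of $h$ exceeding $2d-h$. In both cases $|X-Y|\geq2d$. The sets $X-X$, $X-Y$, $Y-X$ lie in different cosets of $V$, so $|S|\geq7d=\phi_d(r)$. This is a contradiction.
\end{proof}

\section{Partners of a dense set.}\label{sec7}

In this section and the next, $n$ is odd and $A$ is reduced and deficient. Thus $s\geq1$ and $c_0n<r\leq n/2$. We call a non-empty set $B$ a \emph{$\sigma$-partner} if
\[ |A+B|\;\leq\; r+|B|+\sigma. \]
Our aim is to find a small $s$-partner that spans $G$. If $T$ is small it will serve.

\begin{lemma}\label{Tlem} The set $T$ is an $s$-partner, it spans $G$, and $|T|>2s$. \end{lemma}
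\begin{proof} The set $A+T$ misses $A$, so $|A+T|\leq n-r=r+|T|+s$.

Take $t\in T$. Its order $o$ is odd and divides $e$, and $A$ has at most $(o-1)/2$ elements in each coset of $\langle t\rangle$. With $d=n/e$ this gives $r\leq d(e-1)/2$. As $d$ is admissible, $|S|<\phi_d(r)\leq n-2d$. Therefore $|T|>2d>2s$ by \eqref{dlarge}.

Let $H$ be generated by $T-T$. It contains $2t$, and hence $t$, for each $t\in T$. For every coset $x$ of $H$ the sets $A_x$ and $A_x+T$ are disjoint subsets of $x$. So $|H|-2|A_x|\geq|T|/2$, by \eqref{olson} if $A_x\neq\emptyset$ and trivially otherwise. Summing gives $|T|+s=n-2r\geq|G/H|\,|T|/2$. Thus $|G/H|<3$, and so $H=G$.
\end{proof}

\begin{lemma}\label{span} Let $\sigma\geq s$ and let $B$ be a $\sigma$-partner that does not span $G$. Then $\min(r,|B|,|T|)\leq7\sigma$.
\end{lemma}
\begin{proof} We may suppose that $|B|>2\sigma$ and that $B$ lies in the subgroup $H$ generated by $B-B$, which is non-zero and proper. For $x\in\bar A$ put $h_x=|H|-|A_x|$ and $g_x=|A_x+B|-|A_x|$. Then $\sum_x g_x\leq|B|+\sigma$, and $g_x\geq\min(h_x,|B|/2)$ by \eqref{olson}.

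Take $x,y$ as in Lemma \ref{holes}(i). We claim that $g_x+g_y\geq|B|$. This is clear if $h_x,h_y\geq|B|/2$. If, say, $h_x<|B|/2$, then $g_x\geq h_x$ and $g_y\geq|B|-|A_y|\geq|B|-h_x$. So the claim holds. Putting $U=\bar A\setminus\{x,y\}$, we have $\sum_{u\in U}g_u\leq\sigma<|B|/2$, and therefore
\begin{equation}\label{fewholes} \sum_{u\in U}h_u\;\leq\;\sigma. \end{equation}

The cosets $x-y$ and $y-x$ are distinct, because $n$ is odd. If $U=\emptyset$ then Lemma \ref{cover} gives $|S|\geq2(r-1)+r/2$, so that $r\leq6\sigma$.

Suppose then that $U\neq\emptyset$, and put $M=(U-\bar A)\cup(\bar A-U)$. By \eqref{fewholes}, $S$ contains every coset in $U-U$. It misses at most $h_u$ elements of each of the cosets $\pm(u-x)$, $\pm(u-y)$. So it misses at most $4\sigma$ elements of the cosets in $M$ altogether.

If $x-y\in M$ then $|S+H|\leq|S|+4\sigma$. Lemma \ref{holes}(ii) now gives $|T|\leq4\sigma$ or $|H|\leq5\sigma$.

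If $x-y\notin M$ then $x-U$, $y-U$ and $\{0\}$ are disjoint subsets of $M$, so $|M|\geq2|U|+1$. We also have
\[ |A_x-A_y|\;\geq\;|A_x|+|A_y|-\sigma. \]
This is immediate from Kneser's theorem if the stabiliser $H'\leq H$ of $A_x-A_y$ is trivial. If it is not, then $|A+H'|-r\geq|H'|$ by Lemma \ref{holes}(i). The cosets in $U$ contribute at most $\sigma$ to the left-hand side, so $|A_x+H'|+|A_y+H'|-|H'|\geq|A_x|+|A_y|-\sigma$, and Kneser's theorem applies again. Hence
\[ |S|\;\geq\;(2|U|+1)|H|-4\sigma+2(|A_x|+|A_y|-\sigma)\;\geq\;2r+|H|-6\sigma, \]
and $|B|\leq|H|\leq7\sigma$.
\end{proof}

When $T$ is large we shrink it, using Dyson's transform.

\begin{lemma}\label{shrink} Let $0<\delta\leq c_0$. Suppose that $|T|\geq\delta n$ and $s\leq\delta^2n/1000$. Then there is an $s$-partner $B$ that spans $G$ and satisfies $s\leq|B|\leq\delta n$.
\end{lemma}
\begin{proof} Put $\theta=\delta^2n/100$. Consider pairs of sets $(B,Z)$ with
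\[ (A+B)\cap Z=\emptyset,\qquad |B|+|Z|\geq n-r-s,\qquad |Z|\geq r,\qquad |B|\geq\theta. \]
The pair $(T,A)$ is one such. Choose a pair with $|B|$ minimal. Then $B$ is an $s$-partner, and it spans $G$ by Lemma \ref{span}, since $7s<\theta$. It remains to rule out $|B|>\delta n$, so assume this.

For $g\in G$ the pair $(B\cap(g-Z),\,Z\cup(g-B))$ satisfies the first three conditions. By minimality, either $g$ belongs to $E=\{g:g-B\subseteq Z\}$ or $|B\cap(g-Z)|<\theta$. Summing over $g$ gives $|B||Z|\leq|E||B|+n\theta$, and so
\[ |E|\;\geq\;|Z|-\delta n/100\;>\;0. \]
Let $H$ be the stabiliser of $E-B$. Since $E-B\subseteq Z\neq G$, the subgroup $H$ is proper, and $E+H=E$ by the definition of $E$. Kneser's theorem gives $|Z|\geq|E|+|B|-|H|$, whence $|H|\geq|B|-\delta n/100$.

Fix $b\in B$. The set $E-b$ is a union of cosets of $H$ and it misses $A+b$. Therefore
\[ |A+H|\;\leq\; n-|E|\;\leq\; r+s+|B|+\delta n/100\;\leq\; r+|H|+s+\delta n/50. \]
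So $H$ is a $\sigma$-partner with $\sigma=s+\delta n/50$. But $7\sigma<\delta n/2$, while $r$, $|H|$ and $|T|$ all exceed $\delta n/2$. This contradicts Lemma \ref{span}.
\end{proof}

\section{The special direction.}\label{sec8}

Write $\|x\|=|(A+x)\setminus A|$, and note that $\|x+y\|\leq\|x\|+\|y\|$. If $B$ is an $s$-partner with $|B|\geq s$ then
\begin{equation}\label{norm} \|x\|\;\leq\;|A+B|-r\;\leq\;2|B|\qquad(x\in B-B). \end{equation}
Set $C=700/c_0$.

\begin{lemma}\label{special} Let $B$ be an $s$-partner that spans $G$, with $s\leq|B|\leq r/8$. Then there is a subgroup $H$ such that $G/H$ is cyclic, $|B+H|\leq C|B|$, and $\|h\|\leq C|B|$ for all $h\in H$.
\end{lemma}
\begin{proof} Put $b=|B|$, $D=B-B$ and $k=\lfloor r/8b\rfloor$. By \eqref{norm} we have $\|x\|\leq r/4$ on the $k$-fold sumset $kD$. Repeated use of \eqref{olson} gives $|kD|\geq\min(n,kb/2)\geq r/32$. The function $R(x)=|A\cap(A+x)|$ is thus at least $3r/4$ on $r/32$ or more points, whereas its mean is $r^2/n\leq r/2$. By Parseval's identity,
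\[ n^{-1}\sum_{\gamma\neq1}|\widehat A(\gamma)|^4\;=\;\sum_x(R(x)-r^2/n)^2\;\geq\; r^3/512. \]
As $n^{-1}\sum_\gamma|\widehat A(\gamma)|^2=r$, there is $\gamma\neq1$ with $|\widehat A(\gamma)|\geq r/23$. This is our special direction. Let $q$ be its order and $Q$ its kernel.

For $x\in D$ we have $|\gamma(x)-1||\widehat A(\gamma)|\leq2\|x\|\leq4b$. So by \eqref{psi} the number $L=\max_{x\in D}|\psi(x)|$ is at most $23bq/r$. Since $D$ generates $G$, it is at least $1$. Thus
\begin{equation}\label{box} L\geq1,\qquad L|Q|\leq23b/c_0. \end{equation}

Let $\Gamma\leq G\times\mathbb Z$ be generated by $\widetilde D=\{(x,\psi(x)):x\in D\}$. This set is symmetric, as $q$ is odd. Every $(x,j)\in\Gamma$ has $\gamma(x)=\exp(2\pi ij/q)$, so at most $|Q|$ elements of $\Gamma$ have any given second coordinate. Define
\[ H=\{h\in G:(h,0)\in\Gamma\}\;\leq\; Q. \]
The group $\Gamma/(H\times\{0\})$ embeds in $\mathbb Z$ and maps onto $G/H$, so $G/H$ is cyclic. Elements of $D$ with the same value of $\psi$ are congruent modulo $H$. Hence $|B+H|\leq(2L+1)|H|\leq Cb$ by \eqref{box}.

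Finally let $h\in H$, and write $(h,0)$ as a sum of $l$ elements of $\widetilde D$ with $l$ minimal. Order the terms so that the partial sums $w_0,\dots,w_l$ all have second coordinate in $[-L,L]$. (Whenever that coordinate is non-zero, add next a term of the opposite sign.) The sets $w_0+\widetilde D$, $w_3+\widetilde D$, $w_6+\widetilde D,\dots$ are disjoint, since otherwise three or more terms could be replaced by two. Each has at least $b$ elements, all with second coordinate in $[-2L,2L]$. So $lb/3\leq5L|Q|$, and \eqref{box} gives $l\leq345/c_0$. By \eqref{norm}, $\|h\|\leq2bl\leq Cb$.
\end{proof}

The next lemma is the step that turns approximate information into an exact bound.

\begin{lemma}\label{parity} If $G/H$ is cyclic then $|A+H|\geq2r$. \end{lemma}
\begin{proof} Suppose that $|A+H|<2r$. For $1\leq u\leq|H|$ let $X_u$ be the union of the cosets of $H$ that contain at least $u$ elements of $A$. The average of $|X_u|$ is $r$, so there are $u,v$ with $u+v=|H|+1$ and $|X_u|+|X_v|\geq2r$. Both sets lie in $A+H$, so both are non-empty, and one contains the other. Since $u+v>|H|$, the set $W=X_u-X_v$ is contained in $S$.

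Let $H'\supseteq H$ be the stabiliser of $W$ and let $d=|H'|$. As $G/H'$ is cyclic, $n$ divides $de$, and so $d$ is admissible. By Kneser's theorem $W$ consists of at least $2r/d-1$ cosets of $H'$, and hence of at least $2\lceil r/d\rceil-2$. The set $W\cup-W$ is symmetric and contains $H'$. As $n$ is odd, it consists of an odd number of cosets. Therefore $|S|\geq d(2\lceil r/d\rceil-1)$, and $A$ is not deficient.
\end{proof}

\begin{proposition}\label{dense} There is an absolute constant $c_1>0$ such that every reduced deficient set in a group of odd order has $s\geq c_1n$.
\end{proposition}
\begin{proof} Put
\[ \delta_1=\frac{c_0}{100C^2},\qquad \delta=\frac{c_0\delta_1}{100C},\qquad c_1=\frac{\delta^2}{1000}, \]
and suppose that $s<c_1n$. If $|T|\leq\delta_1n$, take $B=T$ and $\beta=1/C$. Otherwise take $B$ from Lemma \ref{shrink} and $\beta=\delta_1$. In both cases $B$ is a spanning $s$-partner with $|B|\geq s$, and
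\begin{equation}\label{beta} \beta\leq1/100,\qquad C|B|\leq\beta r/100. \end{equation}
Let $H$ be given by Lemma \ref{special}. Then $T$ has density at least $\beta$ in some coset of $H$. In the first case this is because $|T+H|\leq C|T|$, and in the second because $|T|>\beta n$.

Averaging $\|h\|$ over $h\in H$ gives
\[ \sum_x|A_x|\big(1-|A_x|/|H|\big)\;\leq\; C|B|. \]
Let $\Lambda$ be the set of cosets in which $A$ has density greater than $1-\beta$. By \eqref{beta} these cosets contain at least $0.99r$ elements of $A$. Moreover $\Lambda$ spans $G/H$. If it did not, those elements would lie in one coset of a proper subgroup of $G$. Any $x\in B-B$ outside that subgroup would then have $\|x\|\geq0.98r$, contrary to \eqref{norm} and \eqref{beta}.

The set $S$ has density greater than $1-\beta$ in every coset belonging to $\bar A-\Lambda$. So $\bar A-\Lambda\neq G/H$, and \eqref{olson} gives $|\bar A-\Lambda|\geq|\bar A|+|\Lambda|/2$. Hence
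\[ 2.01r\;\geq\;|S|\;\geq\;0.99\,\big(|A+H|+0.495r\big). \]
This implies $|A+H|<2r$, contradicting Lemma \ref{parity}.
\end{proof}

\section{Completion of the proofs.}\label{sec9}

\begin{proof}[Proof of Theorem \ref{main2}] We first show, by induction on $a$, that a deficient set in a group whose order is not divisible by $2^{a+1}$ satisfies
\begin{equation}\label{twos} s\;\geq\;4^{-a}c_1r. \end{equation}
By Lemma \ref{reduce} and \eqref{red} we may assume that $A$ is reduced. If $n$ is odd we use Proposition \ref{dense}. If $n$ is even then $A_0$ is deficient by Proposition \ref{even}, so $|A_0-A_0|\geq(2+4^{1-a}c_1)r/2$. Now \eqref{split} gives $s+1\geq2\cdot4^{-a}c_1r$. Since $s\geq1$ by Proposition \ref{spos}, \eqref{twos} follows.

Let $A$ be reduced and deficient, and let $2^a$ be the exact power of two dividing $n$. By \eqref{gap}, every divisor of $n$ that is at least $r$ is at least $2r$. Halving repeatedly, we find that $n/2^a\geq r$. By Proposition \ref{sparse}, $2^a<1/c_0$, and so \eqref{twos} gives $s\geq cn$ with $c=c_0^3c_1$.

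For an arbitrary deficient set, apply this to its reduction and use \eqref{red}. The result is $s\geq c|G_A|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}] Let $A\subseteq G$ be deficient and put $N=|G_A|\geq r$. By Theorem \ref{main2} and \eqref{dlarge}, every admissible $d$ exceeds $\max(cN,1)$.

Put $g=\gcd(N,e)$. The least common multiple $Ne/g$ divides $n$, so $N/g$ divides $n/e$. Consequently any divisor $d$ of $N/g$ with $de\geq N$ is admissible. Taking $d=N/g$ shows that $g<1/c$. Now take the least such $d$, and let $p$ be a prime dividing it. Then $p$ divides both $N$ and $e$, so $p<1/c$. By minimality $de<pN$. Therefore $cN<d<N/(ce)$, that is, $e<c^{-2}$. We may take $e_0=c^{-2}$.
\end{proof}

\section{Concluding remarks and open problems.}

Conjecture \ref{conj} grew out of a question on the signed sumset $2_\pm A$, which consists of the elements $\pm a\pm a'$ and $\pm2a$ for distinct $a,a'\in A$. Let $f$ be the least odd divisor of $n$ exceeding $2r$, with $f=\infty$ if there is none. Bajnok and Matzke \cite[Conjecture 10]{BM} predicted that the least size of $2_\pm A$ is $\min(\nu(G,r),f-1)$, and gave matching constructions. An argument of Lee \cite{Lee} now gives the lower bound for large exponent.

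\begin{corollary} If $e\geq e_0$ then $|2_\pm A|\geq\min(\nu(G,r),f-1)$. \end{corollary}
\begin{proof} If $A$ meets $-A$ then $2_\pm A\supseteq A-A$, and Theorem \ref{main1} applies. Otherwise $2_\pm A$ contains every non-zero difference of the $2r$-element set $A\cup-A$. So $|2_\pm A|\geq\phi_d(2r)-1$ for some $d$ admissible for $(G,2r)$, and hence for $(G,r)$. If $d<2r$ this is at least $\phi_d(r)$. If $d\geq2r$ it equals $d-1$, which is at least $\phi_{d/2}(r)$ when $d$ is even and at least $f-1$ when $d$ is odd.
\end{proof}

To prove Conjecture \ref{conj} in full it remains to treat groups of odd order and exponent below $e_0$. By Propositions \ref{sparse} and \ref{dense}, a reduced counterexample would have $r>c_0n$ and $s\geq c_1n$, and our method of finding almost periods gives nothing in that range. Lemma \ref{parity} holds there without loss, however, so a positive answer to the following question would suffice.

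\begin{question} Let $n$ be odd and let $A$ be reduced, with $|A-A|<\nu(G,|A|)$. Can one show directly that $|A+H|<2|A|$ for some subgroup $H$ with cyclic quotient?
\end{question}

A first case to try would be $G=C_9^N$.

\end{document}
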